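\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\PF}{\textsf{PF}}
\newcommand{\PPF}{\textsf{Paced-PF}}

\title{Beyond Proportional Fairness in Nonclairvoyant Polytope Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shared computing and communication systems must divide capacity among jobs whose sizes are unknown until they finish. Polytope scheduling models this task under arbitrary packing constraints. Its standard algorithm is Proportional Fairness, which gives each job a fixed budget in an Eisenberg-Gale market. For total weighted completion time, the best known competitive ratio is $4$, attained by this algorithm, and the best known lower bound is $2+10^{-5}$. It has been unclear whether any algorithm improves on Proportional Fairness in the worst case.

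We show that one does. We give a deterministic nonclairvoyant algorithm that is $2.8$-competitive on every polytope, with arbitrary weights and release dates, whereas the ratio of Proportional Fairness is at least $\frac32+\ln4>2.886$ even without release dates. The algorithm paces each job's budget according to the prices the job has faced, and uses the savings to protect its rate when prices rise. On unrelated machines with release dates, this also improves the best known deterministic ratio of $3$, which was the best known even for clairvoyant algorithms. Finally, we settle the approximability of the offline problem: it is NP-hard to approximate within $2-\varepsilon$, which matches the known $(2+\varepsilon)$-approximation. We do not determine the optimal nonclairvoyant ratio.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cluster scheduler divides processors, memory and bandwidth among jobs that need them in different proportions. A network divides link capacity among flows with overlapping routes. In both cases the scheduler knows which combinations of processing rates are feasible, but it rarely knows how much work a job needs or which jobs will arrive next.

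The \emph{polytope scheduling problem} of \citet{im2018} captures these settings in one model. At each time, the scheduler picks a vector of rates from a downward-closed polytope, and a job completes once it has received its required amount of processing. The scheduler is \emph{nonclairvoyant} if it learns this amount only at completion. Special cases include unrelated machines, multidimensional scheduling, bandwidth sharing and broadcast scheduling. We study the total weighted completion time.

The leading algorithm for this problem is \emph{Proportional Fairness} (\PF), which maximizes the weighted sum of the logarithms of the rates. This is the convex program of \citet{eisenberg1959}, so \PF{} can be read as a market in which each unfinished job spends its weight per unit of time. \citet{im2018} proved that \PF{} is $128$-competitive. \citet{jager2026power} lowered the bound to $27$, and \citet{jager2026single} recently lowered it to $4$. The latter also showed that every algorithm has ratio at least $2+10^{-5}$, so general polytopes are strictly harder than a single machine, where the optimal ratio is $2$ \citep{motwani1994}.

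Each of these upper bounds analyzes the same rule. That rule has no memory: a job whose price has been rising for a long time receives the same budget as a job that has just been served cheaply. On a single machine without release dates, memory cannot help, because \PF{} is optimal there. The same holds on unrelated machines and polymatroids \citep{jager2026single}. For general polytopes, this leaves the following question:
\begin{quote}
\textit{Is Proportional Fairness the best nonclairvoyant algorithm for polytope scheduling, or can a scheduler do better by adjusting budgets over time?}
\end{quote}
We show that adjusting budgets helps. We first reduce the analysis of any market-based scheduler to an inequality about a single job facing a sequence of prices. We then design a spending rule that satisfies this inequality with a constant that no analysis of \PF{} can reach.

\subsection{Contributions}

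\subsubsection{A limit on fixed budgets.}
We show that a scheduler is competitive whenever each job's waiting time and spending are covered by the value of its work at suitably averaged prices (Lemma~\ref{lem:reduction}). The prices may move arbitrarily. To have a benchmark, we also give instances without release dates on which the ratio of \PF{} tends to $\frac32+\ln4$ (Proposition~\ref{prop:pf}).

\subsubsection{A $2.8$-competitive algorithm.}
Our main result is that a paced version of \PF{} is $14/5$-competitive with arbitrary release dates (Theorem~\ref{thm:main}). Each job keeps two numbers: the work it has received and a weighted integral of its past prices. They determine a \emph{pacing multiplier}, which scales down the job's budget, and a \emph{rate floor}, below which the job raises its spending sharply. The scheduler then solves a separable concave program over the polytope. The guarantee improves the previous bound of $4$ and is strictly below the worst-case ratio of \PF.

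\subsubsection{The offline approximation threshold.}
When all sizes are known, a $(2+\varepsilon)$-approximation is available \citep{lindermayr2025}. We prove that the factor $2$ is optimal unless $\mathrm P=\mathrm{NP}$, even with unit sizes and no release dates (Theorem~\ref{thm:offline}).

\subsection{Implications for Scheduler Design}

Our rule is the same for every polytope, and each job's demand depends only on its own history. It therefore applies without change to every special case of the model. For preemptive scheduling on unrelated machines with release dates, it improves the ratio of $3$ that \citet{jager2026single} proved for \PF. It also improves the best known deterministic clairvoyant ratio for that problem, which is also $3$ \citep{bienkowski2021}.

Two limitations should be stated. The optimal nonclairvoyant ratio remains open, between $2+10^{-5}$ and $2.8$. Also, our algorithm changes its rates continuously, as the model allows, and we do not analyze the running time of a discretized version.

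\subsection{Additional Related Literature}

\PF{} was developed for bandwidth sharing by \citet{kelly1998}. Its completion-time analyses on general polytopes use dual fitting, in the style of \citet{anand2012}, with dual solutions built from the optimality conditions of the Eisenberg-Gale program \citep{im2018,jager2026power,jager2026single}. Lemma~\ref{lem:reduction} belongs to this line. Like these analyses, it compares the algorithm with the mean busy times of an optimal schedule \citep{goemans1997}.

The closest formulation in terms of prices is that of \citet{jager2026prices}, who study flow time with speed augmentation. They bound each job's payments by an outside option and average these options over an optimal schedule. Our reduction uses the same averaging step. Their framework needs each job's price to be nonincreasing, whereas rising prices are the main difficulty in our setting. \citet{blue2026} give tight completion-time bounds for Dominant Resource Fairness, whose ratio grows with the number of resources.

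We borrow the term pacing multiplier from budget management in auctions \citep{conitzer2022}, although our proofs use no result from that literature. Our algorithm also favors recently released jobs, which is a standard device in nonclairvoyant scheduling \citep{edmonds2012}.

For the offline problem, \citet{sitters2017} proved APX-hardness already on unrelated machines. Hardness within $2-\varepsilon$ was known for the more general problem in which the objective counts completion times of \emph{groups} of jobs \citep{lindermayr2025}, through the hardness of concurrent open shop \citep{sachdeva2013}. Our reduction needs no groups. It starts from the hardness of balanced hypergraph coloring due to \citet{guruswami2018}.

\section{Model}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of jobs. Job $j$ has a release date $r_j\ge0$, a weight $w_j>0$ and a size $p_j>0$. The feasible rate vectors form a bounded, downward-closed polytope $\cP\subseteq\mathbb R^n_{\ge0}$ that contains a strictly positive vector. For $A\subseteq N$, let $\cP_A$ be the set of vectors in $\cP$ that vanish outside $A$.

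A \emph{schedule} is a measurable map $t\mapsto y(t)\in\cP$ with $y_j(t)=0$ for $t<r_j$. The completion time $C_j$ is the first time at which $\int_{r_j}^{C_j}y_j(t)\,dt=p_j$. The jobs in $A(t)=\{j:r_j\le t<C_j\}$ are \emph{active}, and we assume without loss of generality that $y(t)\in\cP_{A(t)}$. The cost of a schedule is $\sum_jw_jC_j$, and $\OPT$ denotes the optimal cost.

\begin{definition}[Competitive nonclairvoyant algorithm]
An algorithm is \emph{nonclairvoyant} if $y(t)$ depends only on the releases and completions up to time $t$, the weights of the released jobs, and the restriction of $\cP$ to these jobs. It is \emph{$c$-competitive} if its cost is at most $c\cdot\OPT$ on every instance.
\end{definition}

\PF{} chooses the vector $y(t)\in\cP_{A(t)}$ that maximizes $\sum_{j\in A(t)}w_j\log y_j$. We will consider a wider class of schedules that come with prices.

\begin{definition}[Supporting prices]
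Measurable functions $\pi_j(t)\ge0$, defined for $j\in A(t)$, \emph{support} a schedule $y$ if, for almost every $t$,
\begin{equation}\label{eq:support}
\sum_{j\in A(t)}w_j\pi_j(t)\,y'_j\;\le\;\sum_{j\in A(t)}w_j\pi_j(t)\,y_j(t)\qquad\text{for all }y'\in\cP.
\end{equation}
The \emph{spending} of job $j$ up to time $t$ is $S_j(t)=\int_{r_j}^t\pi_j(t')y_j(t')\,dt'$.
\end{definition}

Prices and spending are measured per unit of weight. If $y(t)$ is strictly positive on $A(t)$ and maximizes $\sum_jw_ju_j(y_j)$ for differentiable, increasing and concave functions $u_j$, then $\pi_j=u_j'(y_j)$ satisfies \eqref{eq:support} by first-order optimality. For \PF{} we get $\pi_j=1/y_j$, so every active job spends at rate one.

\section{Prices and the Limits of Fixed Budgets}\label{sec:prices}

Supporting prices limit how much valuable work any schedule can do at once. The price at time $t$ can be used to test the optimal schedule at any other time $s$. We combine these tests with weights that depend only on $t/s$.

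\begin{lemma}[Reduction to a single job]\label{lem:reduction}
Let $\kappa,\lambda>0$, and let $k:(0,\infty)\to\mathbb R_{\ge0}$ be measurable with $\int_0^\infty k(t)\,dt/t\le1$. Consider a schedule with supporting prices in which all $C_j$ and $S_j(C_j)$ are finite. Suppose that, for every job $j$ and every $s>0$ with $s\ge r_j$,
\begin{equation}\label{eq:job}
\kappa s+\frac{p_j}{s}\int_{r_j}^{C_j}k(t/s)\,\pi_j(t)\,dt\;\ge\;\lambda C_j+S_j(C_j).
\end{equation}
Then the schedule costs at most $(\kappa/\lambda)\OPT$.
\end{lemma}

Condition \eqref{eq:job} involves neither the polytope nor the other jobs. It turns algorithm design into a budgeting problem for one job, which must choose its spending without knowing $p_j$, $s$ or future prices. The next result shows what is lost by spending at a constant rate.

\begin{proposition}[Lower bound for \PF]\label{prop:pf}
The competitive ratio of \PF{} is at least $\frac32+\ln4>2.886$, even if all jobs are released at time zero.
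\end{proposition}

In these instances, many groups of jobs share the system in time. Within a group, the jobs that finish early leave behind capacity that the others cannot fully use, so the price of the survivors rises. A fixed budget then buys less and less processing, and the survivors linger. This suggests that a job should save money in normal times and spend it when its price rises.

\section{Paced Proportional Fairness}\label{sec:paced}

We now describe a rule of this kind and prove its guarantee. Throughout, we use the functions
\[
\nu(x)=\frac{x^3+2}{3x},\qquad h(x)=\frac{6}{x^3+2},\qquad f(x)=\frac{2x}{3}+\frac1{3x^2}\qquad(x\ge1).
\]
The function $\nu$ increases from $1$ to $\infty$, the function $h$ is convex and decreases from $2$ to $0$, and $f\ge1$. We fix $M=10^4$.

\subsection{The Algorithm}

Each active job records
\[
z_j(t)=\int_{r_j}^ty_j(t')\,dt',\qquad R_j(t)=\int_{r_j}^t(t')^2\pi_j(t')\,dt',\qquad Q_j(t)=2\sqrt{z_j(t)R_j(t)}.
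\]
Call an active job \emph{young} if $t<2r_j$ and \emph{mature} otherwise. A young job has utility $u_j(y)=2\log y$, so it spends at rate two. For a mature job and $t>0$, let $x_j\ge1$ solve $\nu(x_j)=\max\{1,Q_j/t^2\}$. Its \emph{pacing multiplier} and \emph{rate floor} are
\begin{equation}\label{eq:pacing}
\beta_j=\frac1{x_j^2},\qquad\qquad \varphi_j=h(x_j)\,\frac{z_j}{t},
\end{equation}
and its utility is
\begin{equation}\label{eq:utility}
u_j(y)=\begin{cases}\beta_j\log(y/\varphi_j),&y\ge\varphi_j,\\[2pt]
\dfrac{\beta_j}{M}\bigl(1-(\varphi_j/y)^M\bigr),&0<y<\varphi_j.\end{cases}
\end{equation}
This function is continuously differentiable, increasing and strictly concave. At rate $y$, the job spends $yu_j'(y)=\beta_j\max\{1,\varphi_j/y\}^M$ per unit of time. It therefore acts as in \PF{} with a reduced budget, unless its rate drops below the floor. The floor is not a hard constraint, so the program below is always feasible.

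\begin{algorithm}[h]
\caption{\PPF, at time $t$}\label{alg:ppf}
\begin{algorithmic}[1]
\State For each young job, set $u_j(y)=2\log y$.
\State For each mature job, compute $\beta_j$, $\varphi_j$ and $u_j$ from \eqref{eq:pacing} and \eqref{eq:utility}.
\State Process the jobs at the rates $y(t)=\arg\max_{y\in\cP_{A(t)}}\sum_{j\in A(t)}w_ju_j(y_j)$.
\State Set $\pi_j(t)=u_j'(y_j(t))$, and update $z_j'=y_j$ and $R_j'=t^2\pi_j$.
\end{algorithmic}
\end{algorithm}

The algorithm is a system of differential equations that is singular at time zero. The following lemma confirms that it defines a schedule.

\begin{lemma}[Existence of the schedule]\label{lem:exists}
The equations of Algorithm~\ref{alg:ppf} have a solution that can be followed by a deterministic nonclairvoyant algorithm. Its prices are bounded and support the schedule, and every job completes. Jobs released at time zero satisfy $Q_j(t)\ge t^2$ on an initial time interval.
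\end{lemma}

\subsection{A Spending Invariant}

A job that is held below its floor may spend far more than its weight. We control its total spending through the \emph{allowance}
\[
F(Q,t)=\min_{T\ge t}\Bigl\{\frac QT+\frac T3-\frac{t^3}{3T^2}\Bigr\}.
\]
The expression in braces has $T$-derivative $(t^2/T^2)\bigl(\nu(T/t)-Q/t^2\bigr)$. Hence, if $Q=t^2\nu(x)$ with $x\ge1$, the minimum is attained at $T=xt$ and equals $t f(x)$.

\begin{lemma}[Spending stays within the allowance]\label{lem:invariant}
At every time $t>0$, every mature active job satisfies
\[
Q_j(t)\ge t^2\qquad\text{and}\qquad S_j(t)\le F(Q_j(t),t)=tf(x_j)\le2\sqrt{Q_j(t)}-t.
\]
\end{lemma}

The multiplier and the floor are chosen for this lemma. The allowance grows faster than the spending by $(\beta_j/\varphi_j-\pi_j)(y_j-\varphi_j)$. This is nonnegative for any downward-sloping demand curve through the point with rate $\varphi_j$ and price $\beta_j/\varphi_j$. The job can therefore hold its rate near $\varphi_j$ at almost any price, and the price increase itself raises the allowance enough to pay for it.

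\subsection{Competitive Guarantee}

We apply Lemma~\ref{lem:reduction} with
\[
\lambda=\frac{15}{13},\qquad\Lambda=1+\lambda=\frac{28}{13},\qquad\kappa=\frac32\Lambda=\frac{42}{13},\qquad\text{so that}\quad\frac\kappa\lambda=\frac{14}5.
\]
For $t\le2$, the weight $k(t)$ is a multiple of $t^2$, and the integral in \eqref{eq:job} is then a multiple of $R_j$. For larger $t$, we use two auxiliary functions of $\tau=1/t$.

\begin{lemma}[Certificate]\label{lem:profile}
There are continuous, piecewise smooth functions $a,\gamma:[0,\frac12]\to\mathbb R_{\ge0}$ with $a(\frac12)=\frac7{13}$, $\gamma(\frac12)=0$, $\gamma\le2.28$ and $4\int_0^{1/2}a(\tau)\,d\tau\le0.4613$, such that for all $x\ge1$,
\begin{align}
a(\tau)\,\nu(x)^2+\gamma(\tau)&\ge\lambda+f(x)-\kappa\tau,\label{eq:cover}\\
\gamma(\tau)\,h(x)+\bigl(3a(\tau)+\tau a'(\tau)\bigr)\nu(x)^2&\ge\gamma(\tau)-\tau\gamma'(\tau).\label{eq:grow}
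\end{align}
Here \eqref{eq:cover} holds for all $\tau$, and \eqref{eq:grow} holds for all but finitely many $\tau$.
\end{lemma}

The functions are explicit, and the proof reduces \eqref{eq:grow} to twenty inequalities in one variable. With $b=4/M$, define
\begin{equation}\label{eq:kernel}
k(t)=\begin{cases}\frac7{26}\,t^2,&t\le2,\\[2pt] \bigl(4a(1/t)+b\bigr)/t,&t>2.\end{cases}
\end{equation}
Then $\int_0^\infty k(t)\,dt/t\le\frac7{13}+0.4613+0.0002<1$.

\begin{proposition}[Single-job guarantee]\label{prop:job}
Under \PPF, condition \eqref{eq:job} holds for every job $j$ and every $s>0$ with $s\ge r_j$.
\end{proposition}

The proof shows that the price term in \eqref{eq:job} never falls below an explicit barrier. Inequality \eqref{eq:cover} says that the barrier pays for the allowance. Inequality \eqref{eq:grow} says that a job running at its floor keeps up with the barrier. Combining Proposition~\ref{prop:job} with Lemmas~\ref{lem:reduction} and~\ref{lem:exists} gives our main result.

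\begin{theorem}[Competitive ratio of \PPF]\label{thm:main}
\PPF{} is a deterministic nonclairvoyant algorithm that is $14/5$-competitive for total weighted completion time on every polytope, with arbitrary release dates.
\end{theorem}

\begin{corollary}[Suboptimality of \PF]
\PF{} does not attain the optimal nonclairvoyant competitive ratio for polytope scheduling, either with or without release dates.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only that $\cP$ is compact, convex and downward closed, and contains a positive vector. It therefore also covers rate regions that are not polytopes.
\end{remark}

\section{Offline Approximability}\label{sec:offline}

We next ask how much an efficient scheduler could gain from knowing the whole instance. Here the polytope is given by an explicit system $\{y\ge0:By\le\mathbf 1\}$ with $B\ge0$.

\begin{theorem}[Offline hardness]\label{thm:offline}
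For every $\varepsilon>0$, it is NP-hard to approximate the optimal total weighted completion time in polytope scheduling within a factor of $2-\varepsilon$, even if all jobs have unit size and are released at time zero.
\end{theorem}

Together with the $(2+\varepsilon)$-approximation of \citet[Theorem~5]{lindermayr2025}, this shows that the approximation threshold is exactly $2$. In the hard instances, all jobs can run together at rate one. It may also be possible to run them in a sequence of fast batches, which nearly halves the cost, but such batches are hard to find.

\section{Conclusion}

Proportional Fairness is optimal in the classical machine environments without release dates, but it is not optimal under general packing constraints. A scheduler does better by letting each job save part of its budget and spend it when its price rises. This gives a ratio of $2.8$ on every polytope, with release dates, using only two numbers per job. For the offline problem, the best factor achievable in polynomial time is $2$, up to an arbitrarily small error.

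The optimal nonclairvoyant ratio remains open, and we do not claim that $2.8$ is the exact ratio of our algorithm. Lemma~\ref{lem:reduction} gives a concrete route to further progress, since any better spending rule for a single job yields a better scheduler. It would also be interesting to know whether randomization helps.

\appendix
\section{Missing Proofs}

\subsection{Missing Proofs from Section~\ref{sec:prices}}

\subsubsection{Proof of Lemma~\ref{lem:reduction}}
\begin{proof}
Let $y^*$ be any schedule, with completion times $C_j^*$. The function $y_j^*(s)/p_j$ is a probability density on $[r_j,C_j^*]$. Integrate \eqref{eq:job} against this density, multiply by $w_j$, and sum over the jobs. This gives
\[
\lambda\sum_jw_jC_j+\sum_jw_jS_j(C_j)\le\kappa\sum_jw_jC_j^*+\int_0^\infty\!\!\int_0^\infty\frac{k(t/s)}s\sum_{j\in A(t)}w_j\pi_j(t)\,y_j^*(s)\,ds\,dt.
\]
By \eqref{eq:support}, the inner sum is at most $\sum_{j\in A(t)}w_j\pi_j(t)y_j(t)$, which does not depend on $s$. Moreover, $\int_0^\infty k(t/s)\,ds/s=\int_0^\infty k(c)\,dc/c\le1$. The double integral is therefore at most $\sum_jw_jS_j(C_j)$. Subtracting this finite quantity from both sides proves the claim.
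\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:pf}}
\begin{proof}
\emph{Step 1 (the instance).} Let $Z$ be a random variable with values $0<\zeta_1<\dots<\zeta_K$ and positive probabilities $q_1,\dots,q_K$. Put $U_i=\sum_{l\ge i}q_l$ and $b_i=\sum_{l\ge i}q_l\zeta_l/\E Z$, and let
\[
\cP_0=\Bigl\{y\in\mathbb R^K_{\ge0}:\ \sum_{l\ge i}q_ly_l\le b_i\text{ for all }i\Bigr\}.
\]
There are $m$ groups of $K$ jobs. Job $i$ of group $g$ has weight $q_i$ and size $\zeta_i/(g^2\,\E Z)$. A rate vector $(y^g)_g$ is feasible if there are time shares $\theta_g\ge0$ with $\sum_g\theta_g\le1$ and $y^g\in\theta_g\cP_0$. These vectors form a downward-closed polytope.

The vector $(\zeta_i/\E Z)_i$ lies in $\cP_0$, so group $g$ alone can be completed in time $1/g^2$. Process the groups in the order $m,\dots,1$. While group $g$ runs, the unfinished weight is $g$. Hence $\OPT\le\sum_{g\le m}1/g\le1+\ln m$.

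\emph{Step 2 (the cost of \PF).} Suppose that the active jobs of each unfinished group $g$ are those with index at least $i(g)$, and let $W=\sum_gU_{i(g)}$ be the active weight. We claim that \PF{} gives each active job of group $g$ the rate $b_{i(g)}/W$. These rates are feasible with $\theta_g=U_{i(g)}/W$, because $b_i$ is nonincreasing and $b_i/U_i$ is nondecreasing in $i$. They are optimal because every feasible $y'$, with shares $\theta'$, satisfies
\[
\sum_g\sum_{l\ge i(g)}q_l\,\frac{y'^g_l}{b_{i(g)}/W}\le W\sum_g\theta'_g\le W.
\]
Since the active jobs of a group have equal rates, they complete in index order, and the claim applies at all times.

Change time by $dv=dt/W$. In this clock, job $i$ of group $g$ completes at $V(\zeta_i)/g^2$, where
\[
V(\zeta)=\int_0^\zeta\frac{d\zeta'}{\mu(\zeta')},\qquad\mu(\zeta)=\E\bigl[Z\,\mathbf 1\{Z>\zeta\}\bigr].
\]
The cost of \PF{} is $\int W\,dt=\int W^2\,dv$. Let $\rho=\E\sqrt{V(Z)}$. For $v\ge V(\zeta_K)/m^2$, the active weight is the expected number of integers $g\ge1$ with $g<\sqrt{V(Z)/v}$, which is at least $\rho/\sqrt v-1$. So the cost is at least
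\[
\int_{V(\zeta_K)/m^2}^{\rho^2}\Bigl(\frac\rho{\sqrt v}-1\Bigr)^2dv=2\rho^2\ln m-O(1).
\]
Letting $m\to\infty$ shows that the ratio of \PF{} is at least $2\rho^2$.

\emph{Step 3 (choice of $Z$).} Let $\rho_0=\frac32+\ln4$, $c=9/(2\rho_0)$ and $\psi(\zeta)=4/(\zeta(\zeta^2+3))$. Then $\psi(1)=1$, and
\[
\int_1^\infty\psi(\zeta)\,d\zeta=\frac23\ln4,\qquad\int_1^\infty\frac{\psi(\zeta)}{\zeta^2}\,d\zeta=\frac23-\frac29\ln4.
\]
Integration by parts shows that $-c\psi'(\zeta)/\zeta$ is a probability density on $[1,\infty)$. For $Z$ with this density, $\mu=c$ on $[0,1]$ and $\mu=c\psi$ on $[1,\infty)$. Hence $V(\zeta)=(\zeta^2+3)^2/(16c)$ for $\zeta\ge1$, and $\E Z^2=\int_0^\infty\mu=c(1+\frac23\ln4)=3$. It follows that
\[
2\bigl(\E\sqrt{V(Z)}\bigr)^2=\frac{2(\E Z^2+3)^2}{16c}=\frac9{2c}=\rho_0.
\]
To obtain finite support, use $Z_l=\min\{l,\lfloor lZ\rfloor/l\}$ for integers $l\ge1$. Since $Z_l\le Z$, its function $\mu_l$ is at most $\mu$, so $V_l(Z_l)\ge V(Z_l)$. As $Z_l\to Z$, Fatou's lemma gives $\liminf_l\E\sqrt{V_l(Z_l)}\ge\E\sqrt{V(Z)}$.
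\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:paced}}

\subsubsection{Proof of Lemma~\ref{lem:exists}}
\begin{proof}
An \emph{event} is a release, a completion, or a time $2r_j$. There are at most $3n$ events, and we construct the solution from one event to the next.

\emph{The first interval.} Suppose some jobs are released at time zero, and let $\bar y$ be their \PF{} rates. Let $\bar x>1$ solve $h(\bar x)^{M+2}=3$, and put $\bar\sigma=h(\bar x)^M/\bar x^2$. Until the next event, use $y_j=\bar y_j$ and $\pi_j=\bar\sigma/\bar y_j$. Then $Q_j^2/t^4=4\bar\sigma/3=4/(\bar xh(\bar x))^2=\nu(\bar x)^2$. So $x_j=\bar x$, $\varphi_j=h(\bar x)\bar y_j$, and $u_j'(\bar y_j)=\bar\sigma/\bar y_j=\pi_j$. These marginal utilities are proportional to those of \PF, so $\bar y$ solves the program in Algorithm~\ref{alg:ppf}. Also $Q_j=\nu(\bar x)t^2\ge t^2$.

\emph{Later intervals.} Consider an interval that starts at a positive time. All rates and prices used so far were positive, so $z_j,R_j>0$ for every mature job. In this region, the objective is continuous in the state and strictly concave in $y$, and it tends to $-\infty$ when a rate tends to zero, locally uniformly in the state. Its maximizer is thus unique, strictly positive and continuous in the state, and so are the prices. They satisfy \eqref{eq:support} by first-order optimality. Peano's theorem gives a local solution. For each starting state we fix one maximal solution, a choice that does not involve the sizes.

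\emph{Bounded prices.} The vector $(z_j/t)_{j\in A(t)}$ lies in $\cP_{A(t)}$, because $\cP$ is convex and downward closed. Let $E=\sum_{j\in A(t)}w_j\pi_jy_j$, and call $j$ \emph{slow} if $y_j<z_j/(2t)$. By \eqref{eq:support},
\[
E\ge\sum_{j\in A(t)}w_j\pi_j\frac{z_j}t\ge2\sum_{j\text{ slow}}w_j\pi_jy_j,
\]
so the jobs that are not slow account for at least half of $E$. A mature job that is not slow has $\varphi_j/y_j\le4$, and so $\pi_jy_j\le4^M$. A young job has $\pi_jy_j=2$. Therefore $E\le2\cdot4^M\sum_jw_j$. Applying \eqref{eq:support} to a fixed positive vector of $\cP$ now bounds every price by a constant that depends only on the instance.

Both $z_j$ and $R_j$ are nondecreasing and grow at locally bounded rates, so the solution extends to the next event. Moreover, $Q_j/t^2$ is bounded, and hence $\beta_j$ is bounded away from zero. Since $\pi_jy_j\ge\beta_j$ for mature jobs and $\pi_jy_j=2$ for young jobs, all active rates are bounded away from zero. Every job therefore completes.
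\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:invariant}}
\begin{proof}
We drop the index $j$. Differentiating $Q^2=4zR$ and applying the AM-GM inequality gives
\begin{equation}\label{eq:Qprime}
Q'=\frac{Q}{2z}\,y+\frac{2t^2z}{Q}\,\pi\ge2t\sqrt{\pi y}.
\end{equation}
If $r>0$, the job spends at rate two while it is young. Hence
\begin{equation}\label{eq:young}
S(t)=2(t-r)\quad\text{and}\quad Q(t)\ge\sqrt2\,(t^2-r^2)\qquad\text{for }r\le t\le2r.
\end{equation}
At $t=2r$, this gives $Q\ge3\sqrt2\,r^2>t^2$ and $S=t\le F(Q,t)$. If $r=0$, then $Q\ge t^2$ initially by Lemma~\ref{lem:exists}, and both $S$ and $F(Q,t)$ tend to zero as $t\downarrow0$. It remains to show that the two inequalities persist.

Whenever a mature job has $Q<t^2$, we have $x=1$ and $\pi y\ge\beta=1$, so $Q'\ge2t$ by \eqref{eq:Qprime}. Thus $Q-t^2$ cannot become negative.

For $Q>t^2$, the envelope theorem gives $F_Q=1/T$ and $F_t=-t^2/T^2$, where $T=xt$. For $Q\le t^2$, we have $F=Q/t$. The partial derivatives agree at $Q=t^2$, so $F$ is continuously differentiable. Put $\bar\pi=Q/(2Tz)$. Since $QT=t^3(x^3+2)/3$, we have
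\[
\frac{2t^2z}{QT}=\varphi\qquad\text{and}\qquad\bar\pi\varphi=\frac{t^2}{T^2}=\beta.
\]
In particular, $\bar\pi=u'(\varphi)$. By \eqref{eq:Qprime},
\[
\frac d{dt}\bigl(F(Q,t)-S\bigr)=\bar\pi y+\varphi\pi-\bar\pi\varphi-\pi y=\bigl(u'(\varphi)-u'(y)\bigr)(y-\varphi)\ge0,
\]
because $u$ is concave. Hence $S\le F(Q,t)$.

Finally, take $T=\sqrt Q\ge t$ in the definition of $F$. This gives $F\le\frac43T-t^3/(3T^2)\le2T-t$, since $2T+t^3/T^2\ge3t$ by the AM-GM inequality.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:profile}}
\begin{proof}
Write $H=3a+\tau a'$ and $\Gamma=\gamma-\tau\gamma'$, and define
\[
\Phi(\gamma,L)=\min_{x\ge1}\bigl\{\gamma h(x)+L\nu(x)^2\bigr\}.
\]
Then \eqref{eq:grow} states that $\Phi(\gamma,H)\ge\Gamma$. The function $\Phi$ is concave, as a minimum of linear functions, and it is increasing in $L$.

\emph{Step 1 (construction).} Let $\tau_0=39/80$. On piece $0$, which is $[\tau_0,\frac12]$, let $a$ be affine with $a(\tau_0)=\frac12$ and $a(\frac12)=\frac7{13}$, and let $\gamma=\Lambda-\kappa\tau-a$. Then $\gamma(\frac12)=0$.

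The other pieces are specified by the exact numbers $\omega_i$ and $c_i$ in Table~\ref{tab:pieces}. For $i=1,\dots,9$, let $\tau_i=\tau_{i-1}(c_i-\omega_i)/(c_i-\omega_{i-1})$, so that $\tau_9=0$. On piece $i$, which is $[\tau_i,\tau_{i-1}]$, set
\[
\omega(\tau)=c_i-(c_i-\omega_{i-1})\frac{\tau}{\tau_{i-1}},\qquad a(\tau)=\frac{h(\omega(\tau))}4,\qquad\gamma(\tau)=\lambda-\kappa\tau+\frac{\omega(\tau)}2.
\]
We have $\omega(\tau_{i-1})=\omega_{i-1}$ and $\omega(\tau_i)=\omega_i$. Since $\omega_0=1$, both $a$ and $\gamma$ are continuous on $[0,\frac12]$. The function $\gamma$ is decreasing, so $0\le\gamma\le\gamma(0)=\lambda+\frac98<2.28$.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccc}
\toprule
$i$&$\omega_i$&$c_i$&$\hat\omega_i$&$\tau_i$&bound on $4\int a$\\
\midrule
0&1&--&--&0.487500&0.02597\\
1&1.10&3.50&--&0.468000&0.03706\\
2&1.22&3.05&--&0.439200&0.04856\\
3&1.35&2.86&1.30&0.404385&0.05074\\
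4&1.50&2.74&1.45&0.360747&0.05361\\
5&1.65&2.60&1.60&0.311554&0.05008\\
6&1.80&2.47&1.75&0.254562&0.04806\\
7&1.95&2.36&1.90&0.186376&0.04774\\
8&2.10&2.27&2.05&0.099012&0.05100\\
9&2.25&2.25&2.20&0&0.04846\\
\bottomrule
\end{tabular}
\caption{The pieces. The values $\omega_i$, $c_i$ and $\hat\omega_i$ are exact. The values $\tau_i$ are rounded, and the last column is rounded up.}\label{tab:pieces}
\end{table}

\emph{Step 2 (the integral).} On piece $0$, we have $4\int a=27/1040$. On piece $i\ge1$, convexity of $h$ gives
\[
4\int_{\tau_i}^{\tau_{i-1}}a(\tau)\,d\tau\le\frac{\tau_{i-1}-\tau_i}4\Bigl(h(\omega_{i-1})+2h\bigl(\tfrac{\omega_{i-1}+\omega_i}2\bigr)+h(\omega_i)\Bigr).
\]
These bounds form the last column of Table~\ref{tab:pieces}. Their sum is $0.46128<0.4613$.

\emph{Step 3 (inequality \eqref{eq:cover}).} Write $\nu=\nu(x)$, and recall that $f(x)=F(\nu,1)$. On piece $0$, taking $T=1$ in the definition of $F$ gives $f(x)\le\nu$. Since $a\ge\frac12$ there, $a(\nu^2-1)\ge\nu-1\ge f(x)-1$, which is \eqref{eq:cover}. On the other pieces, take $T=\omega$ and use $\nu/\omega\le a\nu^2+1/(4a\omega^2)$. This gives
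\[
f(x)\le a\nu^2+\frac{\omega^3+2}{6\omega^2}+\frac\omega3-\frac1{3\omega^2}=a\nu^2+\frac\omega2,
\]
which is again \eqref{eq:cover}.

\emph{Step 4 (reducing \eqref{eq:grow} to endpoints).} On each piece, $\gamma$ is affine and so $\Gamma$ is constant. We will choose an affine function $L\le H$ on each piece. By concavity of $\Phi$, it then suffices to check $\Phi(\gamma,L)\ge\Gamma$ at the two endpoints.

On piece $0$, we have $\Gamma=41/13$ and $H$ is affine, with $H(\frac12)=41/13$ and $H(\tau_0)=3$. We take $L=H$. On piece $i\ge1$, the identity $\tau\omega'=\omega-c_i$ gives
\[
\Gamma=\lambda+\frac{c_i}2,\qquad H=H_i(\omega):=\frac{9(c_i\omega^2+2)}{2(\omega^3+2)^2}.
\]
The second derivative $H_i''(\omega)$ has the sign of
\[
D_i(\omega)=c_i(20\omega^6-64\omega^3+8)+84\omega^4-48\omega.
\]
This polynomial is convex on $[1,\infty)$, and $D_i(1)=36(1-c_i)<0$. Moreover, $D_i(1.22)\approx127.528-42.268\,c_i$ is negative for $c_i\ge3.05$ and positive for $c_i\le2.86$. So for $i\in\{1,2\}$, the function $H_i$ is concave on $[1,1.22]$, and we let $L$ be its chord over $[\omega_{i-1},\omega_i]$. For $i\ge3$, it is convex on $[1.22,\infty)$, and we let $L$ be its tangent at the point $\hat\omega_i$ of Table~\ref{tab:pieces}.

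\emph{Step 5 (the endpoint values).} For $x>1$, the derivative of $\gamma h(x)+L\nu(x)^2$ has the sign of $Lq(x)-\gamma$, where
\[
q(x)=\frac{2(x^3+2)^3(x^3-1)}{81x^5}.
\]
We have $q(1)=0$, $q(x)\to\infty$, and
\[
\frac{xq'(x)}{q(x)}=\frac{9x^3}{x^3+2}+\frac{3x^3}{x^3-1}-5>0.
\]
So the minimum defining $\Phi(\gamma,L)$ is attained at the unique solution $x^*$ of $q(x)=\gamma/L$. Table~\ref{tab:checks} lists the resulting values. At $\tau=\frac12$, we have $\gamma=0$ and $\Phi=L=\Gamma=41/13$ exactly. At the other nineteen endpoints, $\Phi$ exceeds $\Gamma$ by at least $10^{-3}$. This proves \eqref{eq:grow}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|cccc|c}
\toprule
&\multicolumn{4}{c|}{endpoint with larger $\tau$}&\multicolumn{4}{c|}{endpoint with smaller $\tau$}&\\
$i$&$\gamma$&$L$&$x^*$&$\Phi$&$\gamma$&$L$&$x^*$&$\Phi$&$\Gamma$\\
\midrule
0&0&$41/13$&1&$41/13$&0.0788&3.0000&1.01&3.1566&3.1538\\
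1&0.0788&2.7500&1.01&2.9066&0.1918&2.5287&1.04&2.9050&2.9038\\
2&0.1918&2.3079&1.04&2.6834&0.3449&2.0211&1.09&2.6802&2.6788\\
3&0.3449&1.9311&1.10&2.5888&0.5224&1.6298&1.17&2.5862&2.5838\\
4&0.5224&1.5723&1.18&2.5254&0.7384&1.2691&1.30&2.5253&2.5238\\
5&0.7384&1.2116&1.31&2.4585&0.9723&0.9665&1.45&2.4574&2.4538\\
6&0.9723&0.9213&1.46&2.3961&1.2314&0.7314&1.61&2.3916&2.3888\\
7&1.2314&0.6992&1.62&2.3388&1.5267&0.5551&1.77&2.3349&2.3338\\
8&1.5267&0.5331&1.78&2.2903&1.8840&0.4247&1.93&2.2998&2.2888\\
9&1.8840&0.4180&1.94&2.2829&2.2788&0.3349&2.08&2.2836&2.2788\\
\bottomrule
\end{tabular}
\caption{The endpoint inequalities $\Phi(\gamma,L)\ge\Gamma$. Decimal entries are rounded for display.}\label{tab:checks}
\end{table}

\subsubsection{Proof of Proposition~\ref{prop:job}}
\begin{proof}
We drop the index $j$. Dividing $t$, $r$, $z$ and $S$ by $s$, while keeping rates and prices fixed, divides $Q$ by $s^2$. It leaves $x$, $\beta$ and $\varphi$ unchanged, and it divides both sides of \eqref{eq:job} by $s$. We may therefore assume that $s=1$ and $r\le1$. Let
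\[
G(t)=z(t)\int_r^tk(t')\,\pi(t')\,dt'.
\]
We show that, for all $t\in(r,C)$,
\begin{equation}\label{eq:goal}
\kappa+G(t)\ge\lambda t+S(t).
\end{equation}
Letting $t\uparrow C$ then gives \eqref{eq:job}.

For $t\le2$, the definition \eqref{eq:kernel} gives $G=\frac7{26}zR=\Lambda Q^2/32$. Since $\frac32+v^4/32\ge v$ for all real $v$, we obtain
\begin{equation}\label{eq:early}
\kappa+G(t)\ge\Lambda\sqrt{Q(t)}\qquad\text{for }t\le2.
\end{equation}

\emph{Case 1: the job is young.} Here $t<2r\le2$ and $S=2(t-r)\le t$. If $t\le\frac32r$, then $\lambda t+S\le\Lambda t\le\kappa$. Otherwise, by \eqref{eq:young} and \eqref{eq:early}, it suffices to show that
\[
2^{1/4}\Lambda\sqrt{t^2-r^2}\ge\lambda t+2(t-r)\qquad\text{for }\tfrac32r\le t\le2r.
\]
The left side is concave in $t$ and the right side is affine. At $t=\frac32r$, the left side exceeds $2.86r$ and the right side is below $2.74r$. At $t=2r$, the corresponding bounds are $4.43r$ and $4.31r$.

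\emph{Case 2: the job is mature and $t\le2$.} By Lemma~\ref{lem:invariant}, $t\le\sqrt Q$ and
\[
\lambda t+S\le2\sqrt Q+(\lambda-1)t\le\Lambda\sqrt Q.
\]
Together with \eqref{eq:early}, this gives \eqref{eq:goal}.

\emph{Case 3: $t>2$.} The job is mature from time $2$ on, so $Q=t^2\nu(x)$ by Lemma~\ref{lem:invariant}. With $\tau=1/t$, define
\[
\alpha(t)=\frac{a(\tau)}{t^3},\qquad g(t)=t\gamma(\tau),\qquad X(t)=G(t)-\alpha(t)Q(t)^2-g(t).
\]
Since $\alpha(2)=\frac7{104}=\Lambda/32$ and $g(2)=0$, we have $X(2)=0$. We claim that $X$ stays nonnegative. For almost every $t>2$,
\[
G'=G\frac yz+kz\pi,\qquad(Q^2)'=Q^2\frac yz+4t^2z\pi,\qquad k-4\alpha t^2=\frac bt.
\]
Also, $-\alpha'Q^2=(3a+\tau a')\nu(x)^2$ and $g'=\gamma-\tau\gamma'$. Therefore
\begin{equation}\label{eq:X}
X'-X\frac yz=\gamma\,\frac{ty}z+b\,\frac{z\pi}t+(3a+\tau a')\nu(x)^2-(\gamma-\tau\gamma').
\end{equation}
We next show that the first two terms on the right add up to at least $\gamma h(x)$. If $y\ge\varphi$, then $ty/z\ge h(x)$, and this is immediate. Otherwise, write $y=\varphi/v$ with $v>1$. Then $ty/z=h(x)/v$ and $z\pi/t=v^{M+1}/(x^2h(x))$, so we need
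\[
bv^{M+1}\ge\gamma\,\bigl(xh(x)\bigr)^2\Bigl(1-\frac1v\Bigr).
\]
We have $xh(x)=2/\nu(x)\le2$, $\gamma\le2.28$, and $1-1/v\le\ln v\le v^M/(eM)$. The right side is thus at most $9.12\,v^M/(eM)<4v^M/M=bv^M$, as needed.

By \eqref{eq:grow}, the right side of \eqref{eq:X} is therefore nonnegative. So $X/z$ is nondecreasing, and $X\ge0$. Finally, \eqref{eq:cover} and Lemma~\ref{lem:invariant} give
\[
G\ge t\bigl(a\nu(x)^2+\gamma\bigr)\ge\lambda t+tf(x)-\kappa\ge\lambda t+S-\kappa,
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:offline}}

\subsubsection{Proof of Theorem~\ref{thm:offline}}
We use the main theorem of \citet{guruswami2018}. For all integers $d,\ell\ge2$ and all $\delta>0$, given a $d\ell$-uniform hypergraph with a probability measure on its vertices, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item \emph{(Completeness).} The vertices can be colored with $\ell$ colors so that each color appears at least $d-1$ times in each hyperedge.
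\item \emph{(Soundness).} Every vertex set that contains no hyperedge has measure at most $\delta$.
\end{itemize}

\begin{proof}
Create one job of unit size for each vertex, released at time zero, with weight equal to the measure of the vertex. Let
\[
\cP=\Bigl\{y\ge0:\ y_j\le\ell\text{ for each vertex }j,\ \ \sum_{j\in e}y_j\le d\ell\text{ for each hyperedge }e\Bigr\}.
\]

In the completeness case, each color appears at most $d\ell-(\ell-1)(d-1)=d+\ell-1$ times in a hyperedge. A whole color class can therefore run at rate $d\ell/(d+\ell-1)\le\ell$. Process the classes one after another, in nonincreasing order of weight. The weighted average position of a job's class is then at most $(\ell+1)/2$, so
\[
\OPT\le\frac{\ell+1}2\cdot\frac{d+\ell-1}{d\ell}.
\]

In the soundness case, consider any schedule. The jobs of a hyperedge need $d\ell$ units of processing in total and receive at most $d\ell$ per unit of time. So the jobs that complete strictly before time $1$ contain no hyperedge, and their weight is at most $\delta$. Hence $\OPT\ge1-\delta$.

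Take $d=\ell^2$ and $\delta=1/\ell$. As $\ell\to\infty$, the ratio of the two bounds tends to $2$, so it exceeds $2-\varepsilon$ for a sufficiently large constant $\ell$.
\end{proof}

\end{document}
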